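\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{The Exact Limits of Personalization under Probit and\\ Generalized Extreme Value Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clairvoyant firm sells each consumer the most profitable product she would accept. Gallego and Berbeglia showed that it earns at most twice the revenue of the best single assortment under the multinomial logit (MNL) and related models, and up to $n$ times that revenue under general random utility models with $n$ products. We determine the worst-case ratio exactly for every multinomial probit model, and for every generalized extreme value (GEV) model with an independent outside alternative. For probit it is $1+\max_j\chi_f(G-j)$, where $\chi_f$ is the fractional chromatic number and $G$ joins products whose value gaps are positively correlated. For GEV models it is the value of a similar covering program. It follows that, for $n\ge3$, the MNL is the only such GEV model with ratio two. The nested logit model with largest nest size $m$ has ratio $\min\{n,m+1\}$, and the supremum over cross-nested models with at most $m$ products per nest is $1+m^m/(m-1)^{m-1}$. For independent and identically distributed product noise, we give a necessary and sufficient condition for the ratio to be bounded. We also answer two questions of Gallego and Berbeglia, on the Markov chain and nested logit models.

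\medskip
\noindent\textbf{Keywords:} prophet inequalities, assortment optimization, personalization, fractional coloring
\end{abstract}

\section{Introduction}

An online retailer can show every visitor a different assortment. Building this capability is costly, so it is useful to know beforehand how much it can be worth. Gallego and Berbeglia (2021), henceforth GB, proposed to bound its value with a clairvoyant firm, which knows the products that each consumer prefers to buying nothing. No personalization policy earns more.

The central result of GB is a sufficient condition on odds ratios under which the clairvoyant firm earns at most a constant times the revenue of one well-chosen assortment. It gives the tight factor two for the MNL and the generalized attraction model. They also show that the factor can reach $n$ for general random utility models. The standard models with correlated utilities lie between these results. GB do not treat probit or general GEV models, and their factor two for the nested logit model is against a weaker firm that is clairvoyant only about nests.

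In this paper we fix the distribution of the utility noise and ask for the best constant that is valid for all mean utilities and all revenues. We compute it for the probit and GEV families. In both it equals one plus the number of assortments needed, in a fractional sense, to offer every product but the cheapest away from the cheaper products that cannibalize it.

\subsection{Our Contributions}

\begin{itemize}
\item \textbf{A prophet inequality with a converse}: Theorem~\ref{thm:upper} extends the sufficient condition of GB from one revenue-ordered assortment to a fractional cover by assortments. For random utility models it contains both their Theorem~2 and their factor $n$. Theorem~\ref{thm:lower} gives a lower bound of the same form.

\item \textbf{Exact constants}: The two bounds coincide for every probit covariance matrix (Theorem~\ref{thm:probit}) and for every GEV model with an independent outside alternative (Theorem~\ref{thm:gev}). These are our main results. They single out the MNL among GEV models and settle the nested and cross-nested logit models against the fully clairvoyant firm (Corollaries~\ref{cor:mnl}--\ref{cor:cnl}). The probit bound also holds for mixed logit with normal mixing.

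\item \textbf{A dichotomy for independent noise}: Theorem~\ref{thm:iid} characterizes the noise distributions whose constant stays bounded as $n$ grows. If the outside utility is unbounded below, the only other possibility is that the constant equals $n$ for every $n$.

\item \textbf{Two open questions}: Under the Markov chain model, knowing the top $k$ choices of each consumer is worth a factor of exactly $k$ in the worst case (Proposition~\ref{prop:mc}). The factor two for the nest-clairvoyant firm continues to hold when nests have their own no-purchase options (Proposition~\ref{prop:nest}).
\end{itemize}

\subsection{Related literature}

The closest work is GB, whose benchmark we use. Our upper bounds start from their threshold argument, which descends from Samuel-Cahn (1984). El Housni and Topaloglu (2023) study the value of personalization under mixtures of MNL models. El Housni and Hennebelle (2026), extending an approach of Gallego and coauthors, prove a factor two for MNL choice with independent or negatively associated product availabilities. The edgeless case of Theorem~\ref{thm:probit} is close in spirit to their result and to the prophet inequalities of Rinott and Samuel-Cahn (1987) under negative dependence.

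Graph coloring has already appeared in optimal stopping. Correa et al.\ (2026) join two variables when they are not pairwise independent, and obtain asymptotically tight competitive ratios of order one over the chromatic number. The idea of working with one color class at a time is common to their paper and ours. Our graph omits negative correlations, and our constant is exact for each individual covariance matrix. For the GEV models of Theorem~\ref{thm:gev}, their graph on the acceptance indicators is complete, even for the MNL, so a different quantity is needed.

Our lower bounds use products on widely separated revenue scales, as do GB, Berbeglia and Joret (2020), and Immorlica et al.\ (2020). Aouad et al.\ (2018) encode independent sets with such scales in ranking-based models. Here the noise is prescribed and only the means and revenues are free. Ghuge et al.\ (2022) relate the paired combinatorial logit model to directed cuts. The case $m=2$ of the construction for Corollary~\ref{cor:cnl} amounts to an acyclic digraph with no large directed cut, as in Alon et al.\ (2007), and our martingale argument is of the kind used by Drucker (2013).

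For independent utilities, Bowers et al.\ (2025) give an approximation scheme for the optimal assortment. Khodabakhsh et al.\ (2024) show that a random outside option can make threshold menus poor in delegated choice. Theorem~\ref{thm:iid} instead compares the optimal assortment with the clairvoyant firm.

\section{Random Utility Models and the Prophet Constant}

This section fixes notation, which mostly follows GB. All proofs are in the Appendix.

\subsection{Review of Random Utility Models}

Let $N=[n]=\{1,\dots,n\}$, with $n\ge2$, be the set of products. Let $0$ be the outside alternative and write $S_+=S\cup\{0\}$. In a random utility model (RUM), a consumer offered $S\subseteq N$ picks the $i\in S_+$ with the largest utility $U_i$. Ties are broken by a fixed priority order in which $0$ comes first. The probability that she picks $i$ is $\cP(i,S)$. Every RUM is \emph{regular}: adding products to $S$ cannot increase $\cP(i,S)$ for $i\in S_+$. Product $i$ is \emph{acceptable} if $B_i:=\one\{U_i>U_0\}$ equals one, and we set $\omega_i:=E[B_i]=\cP(i,\{i\})$.

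A RUM is \emph{additive} if $U_i=u_i+\epsilon_i$, with constants $u_i$, $u_0=0$, and a noise vector $\epsilon=(\epsilon_i)_{i\in N_+}$.

\subsection{Traditional and Clairvoyant Firms}

Once the revenues are given, we label the products so that $r_1\ge\dots\ge r_n>0$. Let
\[
R(S):=\sum_{i\in S}r_i\cP(i,S),\qquad \cR^*:=\max_{S\subseteq N}R(S),\qquad \cR^o:=\max_kR([k]),\qquad \bar\cR:=E\Big[\max_{i\in N}r_iB_i\Big].
\]
Thus $\cR^*$ is the revenue of a traditional firm, $\cR^o$ that of the best revenue-ordered assortment, and $\bar\cR$ that of the clairvoyant firm. The \emph{prophet constant} of the noise $\epsilon$ is
\[
\Gamma:=\sup\ \bar\cR/\cR^*,
\]
where the supremum is over all $u\in\mathbb R^n$ and all positive revenues, in any order, with $\cR^*>0$. Since $\bar\cR\le\sum_iR(\{i\})$, we always have $\Gamma\le n$.

\section{Covers, Prophet Inequalities, and a Converse}

Fix a labeling of the products. A \emph{survival table} $\pi$ consists of numbers $\pi_i(T)\ge0$, for $i\in[n-1]$ and $T\subseteq\{i+1,\dots,n-1\}$, that are weakly decreasing in $T$ and satisfy $\pi_i(\emptyset)>0$. One should think of $\pi_i(T)$ as the share of the demand for $i$ that survives when the cheaper products in $T$ are also offered. For $i\in S\subseteq[n-1]$ we write $\pi(i,S):=\pi_i(S\setminus[i])$.

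A \emph{cover} is a family of weights $y_S\ge0$, $S\subseteq[n-1]$, with $\sum_{S\ni i}y_S\pi(i,S)\ge1$ for every $i\in[n-1]$. Let $\chi(\pi)$ be the least total weight of a cover. By linear programming duality,
\begin{equation}\label{eq:dual}
\chi(\pi)=\max\Big\{\sum_{i<n}w_i\ :\ w\ge0,\ \ \sum_{i\in S}w_i\pi(i,S)\le1\ \ \forall S\subseteq[n-1]\Big\}.
\end{equation}
We call an assortment $S\subseteq[n-1]$ \emph{safe} for $\pi$ if
\begin{equation}\label{eq:safe}
\sum_{i\in S\cap[k]}\cP(i,S)\ \ge\ \cP(0,S)\sum_{i\in S\cap[k]}\omega_i\,\pi(i,S)\qquad\forall k.
\end{equation}

\begin{theorem}\label{thm:upper}
Consider any RUM and a cover $y$ of total weight $c$. Let $\tau$ be the root of $c\tau=\sum_{i<n}(r_i-\tau)^+\omega_i$, and let $J:=\{i<n:r_i>\tau\}$. If $S\cap J$ is safe whenever $y_S>0$, then
\[
\bar\cR\le(1+c)\max\Big\{R(N),\ \max_{S:\,y_S>0}R(S\cap J)\Big\}\le(1+c)\,\cR^*.
\]
In particular, if all subsets of $[n-1]$ are safe, then $\bar\cR\le(1+\chi(\pi))\cR^*$.
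\end{theorem}

To recover Theorem~2 of GB for RUMs, append a cheapest product that is never acceptable, take $\pi\equiv\phi$, and put weight $1/\phi$ on the set of original products. Their condition $\cP(i,J)\ge\phi\,\omega_i\cP(0,J)$ implies \eqref{eq:safe}, and the factor is $1+1/\phi$. At the other extreme, $\pi_i(T)=\one\{T=\emptyset\}$ and the cover by singletons give the factor $n$.

The converse reads a table from the behavior of products that are rarely acceptable.

\begin{theorem}\label{thm:lower}
Consider an additive RUM in which $\omega_i>0$ for all values of $u_i$. Suppose that for some labeling a survival table $\pi$ satisfies
\begin{equation}\label{eq:tail}
\limsup_{u_i\to-\infty}\ \frac{\cP(i,T\cup\{i\})}{\omega_i}\ \le\ \pi_i(T)
\end{equation}
for all $i$, all $T$, and all fixed values of $(u_j)_{j\in T}$. Then $\Gamma\ge1+\chi(\pi)$.
\end{theorem}

Graphs supply a useful class of tables. For a graph $G$ on $N$, let $\pi^G_i(T)$ be one if $i$ has no neighbor in $T$, and zero otherwise. Recall that the fractional chromatic number $\chi_f$ is the least total weight on independent sets that gives each vertex weight at least one. Define
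\[
\kappa(G):=1+\max_{j\in N}\chi_f(G-j).
\]

\begin{lemma}\label{lem:graph}
For every labeling, $\chi(\pi^G)=\chi_f(G-n)$, and some optimal cover uses only independent sets.
\end{lemma}

\section{Application to Specific Choice Models}

\subsection{The Probit and Mixed Logit Models}

Let $(\xi_1,\dots,\xi_n)$ be centered normal with covariance matrix $\Sigma$, where $\Sigma_{ii}>0$ for all $i$, and let $\xi_0=0$. A normal outside utility is reduced to this form by subtracting it from all utilities, so $\Sigma$ is the covariance of the value gaps. Let
\[
\epsilon_i=\xi_i+\lambda g_i,\qquad i\in N_+,
\]
where $\lambda\ge0$ and the $g_i$ are standard Gumbel variables, independent of each other and of $\xi$. The case $\lambda=0$ is multinomial probit. The case $\lambda>0$ is mixed logit with normal mixing. Let $G_\Sigma$ join $i\ne j$ when $\Sigma_{ij}>0$.

\begin{theorem}\label{thm:probit}
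For every multinomial probit model,
\[
\Gamma=\kappa(G_\Sigma)=1+\max_{j\in N}\chi_f(G_\Sigma-j).
\]
For the mixed logit model, $\Gamma\le\kappa(G_\Sigma)$ for every $\lambda>0$, and $\Gamma\to\kappa(G_\Sigma)$ as $\lambda\downarrow0$.
\end{theorem}

The probit constant therefore depends only on which covariances are positive. For $n\ge3$ it equals two if none is, and it is at least three otherwise. If all $n+1$ errors are independent standard normals, the graph is complete and $\Gamma=n$. If each product has at most $\Delta$ neighbors, then $\Gamma\le\Delta+2$.

Every graph occurs, since $I+A/n$ is positive definite for any adjacency matrix $A$. For instance, a five-cycle together with an isolated product has $\Gamma=7/2$.

\subsection{Generalized Extreme Value Models}

In a GEV model (McFadden 1978),
\[
\Pr(\epsilon_i\le x_i\ \forall i\in N_+)=\exp\big(-H(e^{-x_0},\dots,e^{-x_n})\big),
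\]
where $H$ is homogeneous of degree one. We normalize $H$ to equal one at each unit vector $e_i$. By the spectral representation of max-stable laws (de Haan 1984), there is a nonnegative random vector $Y=(Y_i)_{i\in N_+}$ with $E[Y_i]=1$ and
\[
H(x)=E\Big[\max_{i\in N_+}x_iY_i\Big].
\]
With $e_T:=\sum_{j\in T}e_j$, define
\begin{equation}\label{eq:gevtable}
\pi^H_i(T):=\lim_{t\downarrow0}\frac{H(te_i+e_T)-H(e_T)}{t}=E\big[Y_i\one\{Y_j=0\ \forall j\in T\}\big].
\end{equation}
The equality holds by dominated convergence, and the last expression shows that $\pi^H$ is a survival table.

\begin{theorem}\label{thm:gev}
For every GEV model in which $\epsilon_0$ is independent of $(\epsilon_i)_{i\in N}$,
\[
\Gamma=1+\max\chi(\pi^H),
\]
where the maximum is over the labelings of the products.
\end{theorem}

The MNL has $H(x)=\sum_ix_i$, so $\pi^H\equiv1$ and $\Gamma=2$, as GB proved. No other member of the family shares this bound.

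\begin{corollary}\label{cor:mnl}
Let $n\ge3$. A model as in Theorem~\ref{thm:gev} has $\Gamma\le2$ if and only if it is the MNL.
\end{corollary}

\subsection{The Nested and Cross-Nested Logit Models}

The cross-nested logit model has
\[
H(x)=\sum_k\Big(\sum_{i\in N_+}(\alpha_{ik}x_i)^{1/\gamma_k}\Big)^{\gamma_k},\qquad \alpha_{ik}\ge0,\quad\sum_k\alpha_{ik}=1,\quad0<\gamma_k\le1.
\]
Nest $k$ contains the products $N_k:=\{i\in N:\alpha_{ik}>0\}$. A nest with $\gamma_k=1$ is the same as a collection of singleton nests. We split such nests, and so assume that all $\gamma_k<1$.

The model is a \emph{nested logit} model if every product lies in one nest (see Davis et al.\ 2014). We say that the outside alternative \emph{stands alone} if it shares no nest with a product. In that case $\epsilon_0$ is independent of the other errors, and \eqref{eq:gevtable} becomes
\begin{equation}\label{eq:cnl}
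\pi^H_i(T)=\sum_{k:\,N_k\cap T=\emptyset}\alpha_{ik}.
\end{equation}

\begin{corollary}\label{cor:nl}
A nested logit model whose largest nest has $m$ products satisfies $\Gamma\le\min\{n,m+1\}$. Equality holds if the outside alternative stands alone, whatever the values of $\gamma_k\in(0,1)$.
\end{corollary}

Thus the factor two that GB obtain for the nest-clairvoyant firm does not extend to the clairvoyant firm. It already fails with three products, two of which share a nest. When nests overlap, the constant is still bounded in terms of the nest size.

\begin{corollary}\label{cor:cnl}
Let $m\ge2$. Over all $n$ and all cross-nested logit models with at most $m$ products per nest,
\[
\sup\Gamma=1+\frac{m^m}{(m-1)^{m-1}}.
\]
The supremum is the same if the outside alternative must stand alone. In particular, it equals $5$ for paired combinatorial logit models ($m=2$) with general allocations $\alpha$.
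\end{corollary}

\subsection{Models with Independent Noise}

Now let $\epsilon_1,\epsilon_2,\dots$ be independent and identically distributed, and let $\epsilon_0$ be independent of them. Both distributions are arbitrary. Write $\Gamma_n$ for the prophet constant with $n$ products. The relevant condition is that, for some real $t$ and finite $K$,
\begin{equation}\label{eq:iid}
\Pr(\epsilon_0\le t)>0\qquad\text{and}\qquad\Pr(\epsilon_1-\epsilon_0>a)\le K\Pr(\epsilon_1-t>a)\quad\forall a\in\mathbb R.
\end{equation}

\begin{theorem}\label{thm:iid}
The sequence $\Gamma_n$ is bounded if and only if \eqref{eq:iid} holds. More precisely:
\begin{enumerate}
\item[(a)] If \eqref{eq:iid} holds, then $\bar\cR\le(1+K)\,\cR^o/\Pr(\epsilon_0\le t)$ in every instance.
\item[(b)] If \eqref{eq:iid} fails, then $\sup_n\Gamma_n=\infty$. If in addition $\epsilon_0$ is unbounded below, then $\Gamma_n=n$ for every $n$.
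\item[(c)] If $\epsilon_0$ is unbounded below, then \eqref{eq:iid} is equivalent to
\[
\Pr(\epsilon_1-\epsilon_0>a)=O\big(\Pr(\epsilon_1>a)\big)\quad\text{as }a\to\infty.
\]
\end{enumerate}
\end{theorem}

Suppose that $\epsilon_0$ has the same law as $\epsilon_1$. The condition in (c) holds for Gumbel noise. It holds for Student noise because $\Pr(\epsilon_1-\epsilon_0>a)\le2\Pr(\epsilon_1>a/2)$. It fails for normal noise and for negated exponential noise (the exponomial model). It also fails for logistic and Laplace noise, where the two tails have orders $ae^{-a}$ and $e^{-a}$. In these last four models $\Gamma_n=n$, although all utilities are independent.

\subsection{The Markov Chain Model}

In the Markov chain model (Blanchet et al.\ 2016), a consumer follows a Markov chain on $N_+$ that is eventually absorbed at $0$, and she picks the first state in $S_+$ that she visits. A firm with \emph{depth-$k$ knowledge} sees the first $k$ distinct products on her path, or all of them if there are fewer, before it chooses an assortment. Let $\cR^{(k)}$ be its optimal revenue. GB show that $\cR^{(1)}=\cR^*$ and ask, in their Section~4.6, whether depth $k$ can yield a factor $k$.

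\begin{proposition}\label{prop:mc}
Every Markov chain model satisfies $\cR^{(k)}\le k\cR^*$. The factor $k$ is tight for all $n\ge k$.
\end{proposition}

\section{Discussion}

For probit and GEV choice, the worst-case value of personalization is determined by which products cannibalize one another when demand is rare. The factors two and $n$ are the two ends of one formula. We close with an extension and with the limits of our results.

\subsection{Nest-clairvoyant firms with no-purchase options in the nests}

Remark~3 of GB asks about the following model. The nests $N_k$ partition $N$, and $S_k:=S\cap N_k$. Given $v_0>0$, $v_j>0$, $v_{0k}\ge0$ and arbitrary $\gamma_k>0$, let
\[
V_k(S_k):=\Big(v_{0k}+\sum_{j\in S_k}v_j\Big)^{\gamma_k},\qquad
R_k(S_k):=\frac{\sum_{j\in S_k}r_jv_j}{v_{0k}+\sum_{j\in S_k}v_j},\qquad R_k(\emptyset):=0.
\]
Nest $k$ is chosen with probability $Q(k,S):=V_k(S_k)/(v_0+\sum_lV_l(S_l))$, and $R(S)=\sum_kQ(k,S)R_k(S_k)$. The nest-clairvoyant firm earns $\max_SE[\max_kR_k(S_k)C_k]$, where $C_k$ is a Bernoulli variable with mean $Q(k,S_k)$.

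\begin{proposition}\label{prop:nest}
For any joint law of the $C_k$, the nest-clairvoyant firm earns at most $2\cR^*$.
\end{proposition}

\subsection{What remains open}

One might hope that the best table in Theorem~\ref{thm:lower} gives $\Gamma$ for every additive RUM. This is false. In the mixed logit model with $\lambda>0$, the left side of \eqref{eq:tail} equals
\[
E\big[e^{\xi_i/\lambda}\cP(0,T\mid\xi)\big]\big/E\big[e^{\xi_i/\lambda}\big],
\]
which tends to one as the $u_j$, $j\in T$, tend to $-\infty$. Theorem~\ref{thm:lower} then gives at most two, whereas $\Gamma$ is close to $\kappa(G_\Sigma)$ for small $\lambda$.

We have not determined the exact constant for mixed logit at a fixed $\lambda$, for a given GEV model with a dependent outside alternative, or in the bounded case of Theorem~\ref{thm:iid}. Our extremal instances also use very unequal revenues. Large ratios require this, since GB show that $\bar\cR\le(1+\ln(r_1/r_n))\cR^o$ for every RUM.

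\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Alon N, Bollob\'as B, Gy\'arf\'as A, Lehel J, Scott A (2007) Maximum directed cuts in acyclic digraphs. \emph{J. Graph Theory} 55.
\item Aouad A, Farias V, Levi R, Segev D (2018) The approximability of assortment optimization under ranking preferences. \emph{Oper. Res.} 66.
\item Berbeglia G, Joret G (2020) Assortment optimisation under a general discrete choice model: A tight analysis of revenue-ordered assortments. \emph{Algorithmica} 82.
\item Blanchet J, Gallego G, Goyal V (2016) A Markov chain approximation to choice modeling. \emph{Oper. Res.} 64.
\item Bowers R, Garbea M, Pountourakis E, Taggart S (2025) Polynomial-time approximation schemes via utility alignment: Unit-demand pricing and more. arXiv:2506.20030.
\item Correa J, Fichtl M, Jlibene R, Laraki R, Livanos V, Schewior K, Verdugo V (2026) Threshold dynamics and correlated prophet inequalities. arXiv:2607.09887.
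\item Davis J, Gallego G, Topaloglu H (2014) Assortment optimization under variants of the nested logit model. \emph{Oper. Res.} 62.
\item de Haan L (1984) A spectral representation for max-stable processes. \emph{Ann. Probab.} 12.
\item Drucker A (2013) High-confidence predictions under adversarial uncertainty. \emph{ACM Trans. Comput. Theory} 5.
\item El Housni O, Hennebelle U (2026) A unified framework for assortment optimization and matching under MNL choice. arXiv:2610.35389.
\item El Housni O, Topaloglu H (2023) Joint assortment optimization and customization under a mixture of multinomial logit models: Value of personalized assortments. \emph{Oper. Res.} 71.
\item Feldman J, Topaloglu H (2017) Revenue management under the Markov chain choice model. \emph{Oper. Res.} 65.
\item Gallego G, Berbeglia G (2021) The limits of personalization in assortment optimization. arXiv:2109.14861.
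\item Ghuge R, Kwon J, Nagarajan V, Sharma A (2022) Constrained assortment optimization under the paired combinatorial logit model. \emph{Oper. Res.} 70.
\item Immorlica N, Singla S, Waggoner B (2020) Prophet inequalities with linear correlations and augmentations. arXiv:2001.10600.
\item Khodabakhsh A, Pountourakis E, Taggart S (2024) Simple delegated choice. arXiv:2406.16343.
\item McFadden D (1978) Modelling the choice of residential location. In \emph{Spatial Interaction Theory and Planning Models}, North-Holland.
\item Rinott Y, Samuel-Cahn E (1987) Comparisons of optimal stopping values and prophet inequalities for negatively dependent random variables. \emph{Ann. Statist.} 15.
\item Samuel-Cahn E (1984) Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Ann. Probab.} 12.
\end{list}}

\section{Appendix}

\noindent\textbf{Proof of Theorem~\ref{thm:upper}.}
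We first show that $R(S\cap J)\ge\tau$ for some $S$ with $y_S>0$. Suppose not. Fix $S$ with $y_S>0$ and let $A:=S\cap J$. The inequality $R(A)<\tau$ can be written as
\[
\sum_{i\in A}(r_i-\tau)\cP(i,A)<\tau\,\cP(0,A).
\]
The left side is nonnegative, so $\cP(0,A)>0$. The coefficients $r_i-\tau$ are positive and weakly decreasing on $A$, so they form a nonnegative combination of the indicators of the sets $A\cap[k]$. By \eqref{eq:safe}, the left side is therefore at least $\cP(0,A)\sum_{i\in A}(r_i-\tau)\omega_i\pi(i,A)$. Since $\pi(i,A)\ge\pi(i,S)$, we obtain
\[
\sum_{i\in S\cap J}(r_i-\tau)\,\omega_i\,\pi(i,S)<\tau.
\]
Multiply by $y_S$ and add over $S$. As $y$ is a cover, $\sum_{i\in J}(r_i-\tau)\omega_i<c\tau$, which contradicts the definition of $\tau$.

Now let $\theta:=\max\{\tau,r_n\}$. For every realization,
\[
\max_ir_iB_i\le\theta\max_iB_i+\sum_{i<n}(r_i-\theta)^+B_i.
\]
Hence $\bar\cR\le\theta(1-\cP(0,N))+c\tau$. Since $r_n(1-\cP(0,N))\le R(N)$, this gives $\bar\cR\le\max\{\tau,R(N)\}+c\tau$. The theorem follows from the first part. \hfill$\square$

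\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:lower}.}
Let $w$ be strictly positive and feasible in \eqref{eq:dual}, and put $W:=\sum_{i<n}w_i$. A small constant vector is feasible, so by convexity $W$ can be taken arbitrarily close to $\chi(\pi)$. Fix $\eta\in(0,1)$ and set $r_n:=1$.

Choose $u_{n-1},\dots,u_1$ in this order, and set $r_i:=w_i/\omega_i$. Since $\omega_i\to0$ as $u_i\to-\infty$, condition \eqref{eq:tail} shows that every sufficiently negative $u_i$ satisfies
\[
r_i\ge r_{i+1}/\eta\qquad\text{and}\qquad\cP(i,T\cup\{i\})\le(\pi_i(T)+\eta)\,\omega_i\quad\forall T\subseteq\{i+1,\dots,n-1\}.
\]
In particular, the $u_i$ can be taken distinct. For $S\subseteq[n-1]$, regularity gives
\[
R(S)\le\sum_{i\in S}w_i(\pi(i,S)+\eta)\le1+\eta W.
\]
Now let $u_n\to\infty$. Then $\omega_n\to1$, and $R(S)\to1$ for every $S\ni n$.

The clairvoyant firm earns $r_i$ when $i$ is the first acceptable product. For $j<i$ we have $r_i\omega_j\le\eta r_j\omega_j=\eta w_j$. Therefore
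\[
\bar\cR\ge\sum_{i\in N}r_i\Big(\omega_i-\sum_{j<i}\omega_j\Big)\ge W+\omega_n-n\eta W.
\]
Thus $\Gamma\ge(1+W-n\eta W)/(1+\eta W)$. Let $\eta\downarrow0$, and then let $W\to\chi(\pi)$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:graph}.}
The set $I(S):=\{i\in S:\pi^G(i,S)=1\}$ is independent, because the earlier of two adjacent members of $S$ does not belong to it. If $S$ is independent, then $I(S)=S$. Moving the weight of each $S$ to $I(S)$ therefore preserves a cover. Covers supported on independent sets are exactly the fractional colorings of $G-n$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:probit}.}
Write $G=G_\Sigma$. For a fixed $i$, decompose $\xi_j=\rho_j\xi_i+Z_j$, where $\rho_j:=\Sigma_{ij}/\Sigma_{ii}$ and the vector $Z$ is independent of $\xi_i$.

\emph{Upper bound, $\lambda\ge0$.} Let $S$ be independent in $G$, let $i\in S$, and put $T:=S\setminus\{i\}$. Conditionally on $\xi$,
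\[
\cP(i,S\mid\xi)\ge\cP(i,\{i\}\mid\xi)\ \cP(0,T\mid\xi).
\]
For $\lambda=0$, this says that $i$ is chosen if it is the only acceptable product in $S$. For $\lambda>0$ the conditional model is an MNL, and this is the inequality $\frac{x}{1+x+z}\ge\frac{x}{1+x}\cdot\frac1{1+z}$ for $x,z\ge0$.

The first factor on the right is a weakly increasing function of $\xi_i$. Given $Z$, so is the second, because it is weakly decreasing in each $\xi_j$ and $\rho_j\le0$ for $j\in T$. Two weakly increasing functions of one random variable have nonnegative covariance. Integrating first over $\xi_i$ and then over $Z$, we get
\[
\cP(i,S)\ge\omega_i\cP(0,T)\ge\omega_i\cP(0,S).
\]
So every independent subset of $[n-1]$ is safe for $\pi^G$. Subsets of independent sets are independent, so Theorem~\ref{thm:upper} and Lemma~\ref{lem:graph} give $\Gamma\le\kappa(G)$.

\emph{Lower bound, $\lambda=0$.} We check \eqref{eq:tail} for $\pi^G$. If $i$ has no neighbor in $T$, it holds by regularity. Otherwise take a neighbor $j\in T$, so that $\rho_j>0$, and put $a:=-u_i$. If $i$ is chosen, then $\xi_i>a$ and $u_j+\rho_j\xi_i+Z_j\le\xi_i-a$. Hence
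\[
\frac{\cP(i,T\cup\{i\})}{\omega_i}\le\Pr(\xi_i>a+1\mid\xi_i>a)+\Pr(u_j+\rho_ja+Z_j\le1).
\]
Both terms tend to zero as $a\to\infty$. Give the label $n$ to a vertex attaining the maximum in $\kappa(G)$. Theorem~\ref{thm:lower} and Lemma~\ref{lem:graph} then give $\Gamma\ge\kappa(G)$.

\emph{The limit $\lambda\downarrow0$.} In the instances just constructed the $u_i$, $i\in N$, are distinct, so ties have probability zero. For each such instance, $\bar\cR$ and all the $R(S)$ are continuous at $\lambda=0$. Therefore $\liminf_{\lambda\downarrow0}\Gamma\ge\kappa(G)$. \hfill$\square$

\medskip
The next lemma does not assume that $\epsilon_0$ is independent of the other errors. Let $v_i:=e^{u_i}$, so that $v_0=1$. Let $P_i$ be the probability law obtained by reweighting the law of $Y$ by $Y_i\one\{v_iY_i>Y_0\}$. If this weight vanishes almost surely, reweight by $Y_i$ instead. Define
\[
\tilde\pi_i(T):=P_i(Y_j=0\ \forall j\in T).
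\]

\begin{lemma}\label{lem:gev}
In any GEV model, every $S\subseteq[n-1]$ is safe for $\tilde\pi$. Moreover, \eqref{eq:mcf} below holds.
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:gev}.}
Let $M_S:=\max_{j\in S_+}v_jY_j$. Let $i_S$ be the maximizer, with the consumer's tie-breaking rule, and let $H_S:=E[M_S]\ge1$. McFadden's formula for the choice probabilities takes the form
\begin{equation}\label{eq:mcf}
\cP(i,S)=E\big[v_iY_i\one\{i_S=i\}\big]\big/H_S,\qquad i\in S_+.
\end{equation}
To verify it, let $t_1<t_2<\cdots$ be the points of a unit-rate Poisson process, and let $Y^1,Y^2,\dots$ be independent copies of $Y$. The vector $(\max_lY_i^l/t_l)_i$ has the same distribution function as $(e^{\epsilon_i})_i$. The points $t_l/M_S^l$ with $M^l_S>0$ and $i_S^l=i$ form a Poisson process whose rate is the numerator in \eqref{eq:mcf}. These processes are independent for different $i$, and the consumer picks the $i$ whose process has the earliest point. This proves \eqref{eq:mcf}.

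Put $a_i:=E[v_iY_i\one\{v_iY_i>Y_0\}]$. By \eqref{eq:mcf}, $\omega_i\le a_i$ and $\cP(0,S)\le1/H_S$. For $i\in S$, let $D_i$ be the event that $v_iY_i>Y_0$ and $Y_j=0$ for all $j\in S\setminus[i]$. These events are disjoint. On $D_i$ we have $i_S\in S\cap[i]$ and $M_S\ge v_iY_i$. For every $k$, it follows that
\[
H_S\sum_{i\in S\cap[k]}\cP(i,S)=E\big[M_S\one\{i_S\in[k]\}\big]\ge\sum_{i\in S\cap[k]}E[v_iY_i\one_{D_i}]=\sum_{i\in S\cap[k]}a_i\tilde\pi(i,S).
\]
Dividing by $H_S$ and using the two bounds above gives \eqref{eq:safe}. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:gev}.}
Independence gives $E[\max\{Y_0,Y_i\}]=H(e_0+e_i)=2=E[Y_0+Y_i]$, so $Y_0Y_i=0$ almost surely for each $i\in N$. Hence $v_iY_i>Y_0$ exactly when $Y_i>0$, and $\tilde\pi=\pi^H$. Lemma~\ref{lem:gev} and Theorem~\ref{thm:upper} give the upper bound.

For the lower bound, $\omega_i=v_i/(1+v_i)>0$. By \eqref{eq:mcf},
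\[
\frac{\cP(i,T\cup\{i\})}{\omega_i}\le(1+v_i)\,E\big[Y_i\one\{v_iY_i\ge v_jY_j\ \forall j\in T\}\big].
\]
As $v_i\downarrow0$, the right side tends to $\pi^H_i(T)$ by dominated convergence. Theorem~\ref{thm:lower} therefore applies to every labeling. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:mnl}.}
If $Y_iY_j=0$ almost surely for all distinct products $i,j$, then $H(x)=\sum_ix_i$ and the model is the MNL, with $\Gamma=2$. Otherwise, label the products so that $p:=\pi^H_1(\{2\})<1$. This entry belongs to the table because $n\ge3$. The vector $w=(1,1-p,0,\dots,0)$ is feasible in \eqref{eq:dual}, so $\Gamma\ge3-p>2$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:nl}.}
In any cross-nested model we can choose $Y$ so that $\{i\in N:Y_i>0\}$ always lies within one nest. Indeed, each summand of $H$ has a spectral vector that vanishes on the products outside its nest. Choose one of these vectors uniformly at random and multiply it by the number of summands.

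For the nested logit model, let $G$ be the disjoint union of cliques on the nests. Since $Y_i>0$ almost surely under $P_i$, we have $\tilde\pi\ge\pi^G$. By Lemma~\ref{lem:gev}, every subset of $[n-1]$ is safe for $\pi^G$, so $\Gamma\le\kappa(G)$. If the outside alternative stands alone, \eqref{eq:cnl} gives $\pi^H=\pi^G$, and Theorem~\ref{thm:gev} gives $\Gamma=\kappa(G)$.

Finally, $\kappa(G)=n$ if $m=n$. If $m<n$, deleting a product outside a largest nest shows that $\kappa(G)=m+1$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:cnl}.}
Let $\beta:=\max_{x\in[0,1]}x(1-x)^{m-1}=(m-1)^{m-1}/m^m$. The maximum is attained at $x=1/m$.

\emph{Upper bound.} Choose $Y$ as in the previous proof. Let the random set $\mathbf S$ contain each product of $[n-1]$ independently with probability $1/m$. Under $P_i$, at most $m-1$ products $j\ne i$ have $Y_j>0$. Hence $E[\one\{i\in\mathbf S\}\tilde\pi(i,\mathbf S)]\ge\beta$, and $y_S:=\Pr(\mathbf S=S)/\beta$ is a cover. Lemma~\ref{lem:gev} and Theorem~\ref{thm:upper} give $\Gamma\le1+1/\beta$.

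\emph{Lower bound.} Let $n=2^d+1$, and identify $[n-1]$ with the leaves of a complete binary tree of depth $d$, from left to right. Draw a depth uniformly from $\{0,\dots,d-1\}$, and then a node of that depth uniformly. Draw one uniform leaf below its left child and $m-1$ independent uniform leaves below its right child. Let $\mathbf A$ be the set of leaves drawn, and put $w_i:=\Pr(\min\mathbf A=i)$. Then $\sum_iw_i=1$.

The nests are the possible values of $\mathbf A$ and all singletons. All have $\gamma_k=1/2$, and the outside alternative stands alone. Fix $\eta\in(0,1)$. A product $i$ with $w_i>0$ allocates $(1-\eta)\Pr(\mathbf A=A\mid\min\mathbf A=i)$ to each nest $A$, and spreads the remaining $\eta$ evenly over all nests that contain it. Every other product spreads its whole allocation evenly over its nests. By \eqref{eq:cnl}, whenever $w_i>0$,
\[
\pi^H_i(T)\le\Pr(\mathbf A\cap T=\emptyset\mid\min\mathbf A=i)+\eta.
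\]
Fix $S\subseteq[n-1]$. Let $x_L$ and $x_R$ be the fractions of leaves that belong to $S$ below the two children of the random node. Then
\[
\sum_{i\in S}w_i\pi^H(i,S)\le\eta+E\big[x_L(1-x_R)^{m-1}\big]\le\eta+\beta+E|x_L-x_R|.
\]
Along a uniformly random path from the root to a leaf, the fraction of leaves in $S$ below the current node is a martingale with values in $[0,1]$. Its increment at a node has absolute value $|x_L-x_R|/2$. The expected squares of the $d$ increments add up to the variance of the final value, which is at most $1/4$. Hence $E[(x_L-x_R)^2]\le1/d$, and so $E|x_L-x_R|\le d^{-1/2}$.

Thus $w/(\eta+\beta+d^{-1/2})$ is feasible in \eqref{eq:dual}. Theorem~\ref{thm:gev} gives $\Gamma\ge1+1/(\eta+\beta+d^{-1/2})$. Let $\eta\downarrow0$ and $d\to\infty$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:iid}.}
(a) Let $b_i:=\Pr(U_i>t)$, so that $\omega_i\le Kb_i$. Let $\tau$ solve $\tau=\sum_{i\in N}(r_i-\tau)^+b_i$. Then
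\[
\bar\cR\le\tau+\sum_{i\in N}(r_i-\tau)^+\omega_i\le(1+K)\tau.
\]
Offer $S:=\{i:r_i>\tau\}$, let $z:=\prod_{i\in S}(1-b_i)$, and condition on $U_0\le t$. With probability $1-z$, some $i\in S$ has $U_i>t$, and then the firm earns at least $\tau$. With probability at least $b_iz$, product $i$ is the only such product, and then it is sold. Therefore
\[
\cR^o\ge R(S)\ge\Pr(\epsilon_0\le t)\Big[\tau(1-z)+z\sum_{i\in S}(r_i-\tau)b_i\Big]=\Pr(\epsilon_0\le t)\,\tau.
\]

(b) Let $\ell\in[-\infty,\infty)$ be the essential infimum of $\epsilon_0$. There is no atom at $\ell$, since otherwise \eqref{eq:iid} would hold with $t=\ell$ and $K=1$. So $\Pr(\epsilon_0\le t)$ is positive for $t>\ell$ and tends to zero as $t\downarrow\ell$.

Fix $\eta\in(0,1/2)$. Since \eqref{eq:iid} fails, for every $t>\ell$ there is a mean $u$ such that $U=u+\epsilon_1$ satisfies
\begin{equation}\label{eq:low}
\Pr(U>t)<\eta\,\omega,\qquad\text{where }\omega:=\Pr(U>U_0).
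\end{equation}
Put $b:=\Pr(U>\ell)\ge\omega>0$. We have $\omega\le\Pr(U>t)+b\Pr(\epsilon_0\le t)$, so $b/\omega\ge1/(2\Pr(\epsilon_0\le t))$. This lower bound tends to infinity as $t\downarrow\ell$.

We build groups $l=L,L-1,\dots,1$ of products, in this order. Group $l$ is defined by a level $t_l>\ell$ and a mean satisfying \eqref{eq:low} at $t_l$, with corresponding values $\omega_l$ and $b_l$. It consists of $m_l:=\lfloor1/b_l\rfloor$ products with this mean and with revenue $r_l:=b_l/\omega_l$. Note that $1/2\le m_lb_l\le1$. For $l<L$, we take $t_l$ so close to $\ell$ that:
\begin{itemize}
\item $r_l\ge r_{l+1}/\eta$;
\item with probability at least $1-\eta$, no product in a group $h>l$ has utility in $(\ell,t_l]$.
\end{itemize}

Let $S$ contain $s_l$ products of group $l$, and put $z_l:=\prod_{h>l}(1-b_h)^{s_h}$ for $0\le l\le L$. Suppose that a product $i$ of group $l$ is chosen from $S$. Then either $U_i>t_l$, or else $i$ is acceptable and all offered products in groups $h>l$ have utility at most $t_l$. By independence, $\cP(i,S)\le\eta\omega_l+\omega_l(z_l+\eta)$. Consequently,
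\[
R(S)\le\sum_{l=1}^Ls_lb_lz_l+2L\eta.
\]
We use the inequality $1-(1-q)^s\ge sq/2$, which is valid for $sq\le1$. It gives $s_lb_lz_l\le2(z_l-z_{l-1})$. The sum telescopes, so $\cR^*\le2+2L\eta$.

Let $F_l$ be the event that some product of group $l$ is acceptable. Given $U_0$, these products are acceptable independently, each with probability at most $b_l$. The same inequality gives $\Pr(F_l)\ge m_l\omega_l/2$, and so $r_l\Pr(F_l)\ge1/4$. For $h<l$ we have $\Pr(F_h)\le m_h\omega_h\le1/r_h\le\eta/r_l$. Hence
\[
\bar\cR\ge\sum_{l=1}^Lr_l\Big(\Pr(F_l)-\sum_{h<l}\Pr(F_h)\Big)\ge L/4-L^2\eta.
\]
Letting $\eta\downarrow0$ shows that $\sup_n\Gamma_n\ge L/8$ for every $L$.

If $\ell=-\infty$, then $b_l=m_l=1$ and $n=L$. In this case $s_lb_lz_l=z_l-z_{l-1}$ and $r_l\Pr(F_l)=1$. The two estimates improve to $\cR^*\le1+2n\eta$ and $\bar\cR\ge n-n^2\eta$, so $\Gamma_n=n$.

(c) Write $\bar F(a):=\Pr(\epsilon_1>a)$. Since $\epsilon_0$ is unbounded below, $\Pr(\epsilon_1-\epsilon_0>a)>0$ for all $a$. The asymptotic condition thus forces $\bar F>0$ everywhere. It then extends to all $a$ with a larger constant, which is \eqref{eq:iid} with $t=0$.

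Conversely, assume \eqref{eq:iid}. If $t\ge0$, the asymptotic condition is immediate. If $t<0$, then for all $a$,
\[
\bar F(a+2t)\Pr(\epsilon_0\le2t)\le\Pr(\epsilon_1-\epsilon_0>a)\le K\bar F(a+t).
\]
So $\bar F(a+t)\le K'\bar F(a)$ for all $a$, with $K':=K/\Pr(\epsilon_0\le2t)$. Therefore $\Pr(\epsilon_1-\epsilon_0>a)\le KK'\bar F(a)$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:mc}.}
Let $(X_t)_{t\ge0}$ be the chain and $\rho$ its transition matrix. Let $f$ be the smallest function with $f(0)=0$, $f(i)\ge r_i$ and $f(i)\ge\sum_j\rho_{ij}f(j)$ for all $i\in N$. It is known that $\cR^*=E[f(X_0)]$ (Blanchet et al.\ 2016, Feldman and Topaloglu 2017). The process $f(X_t)$ is a bounded nonnegative supermartingale.

Let $\sigma_l$ be the time at which the $l$-th distinct product is first visited, or the absorption time if that comes earlier. The firm's assortment is determined by the path up to $\sigma_k$. Condition on this path. If the assortment contains a product already visited, the revenue is at most $\max_{l\le k}f(X_{\sigma_l})$. Otherwise the consumer has not bought by time $\sigma_k$, and optional stopping bounds the conditional expected revenue by $f(X_{\sigma_k})$. Applying optional stopping once more,
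\[
\cR^{(k)}\le\sum_{l=1}^kE[f(X_{\sigma_l})]\le k\cR^*.
\]

For tightness we use a path, as in Theorem~4 of GB. The chain starts at $k$ and moves from $i>1$ to $i-1$ with probability $\delta$. All other transitions go to $0$, so products beyond $k$ are never visited. Let $r_i:=\delta^{i-k}$. Every assortment that meets $[k]$ earns exactly one. A firm with depth-$k$ knowledge sees the entire path and offers its last product, which earns at least $k(1-\delta)$. Let $\delta\downarrow0$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:nest}.}
Let $\tau:=\cR^*$ and $D:=v_0+\sum_kV_k(\emptyset)$. Fix $S$, and let $A:=\{k:R_k(S_k)>\tau\}$. The assortment $\bigcup_{k\in A}S_k$ earns at most $\tau$, which rearranges to
\[
\sum_{k\in A}(R_k(S_k)-\tau)V_k(S_k)\le\tau\Big(v_0+\sum_{k\notin A}V_k(\emptyset)\Big)\le\tau D.
\]
Since $V_k(S_k)\ge V_k(\emptyset)$, we have $Q(k,S_k)\le V_k(S_k)/D$. Therefore
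\[
E\Big[\max_kR_k(S_k)C_k\Big]\le\tau+\sum_{k\in A}(R_k(S_k)-\tau)\,Q(k,S_k)\le2\tau.
\]
Maximizing over $S$ completes the proof. \hfill$\square$

\end{document}
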